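\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\diamond$\par\medskip}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}

\title{Antistrong orientations by arc reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, Bessy, Jackson and Kriesell used matroid theory to characterize the graphs which have an antistrong orientation. We give a short, self-contained proof of their theorem. It starts from an orientation whose bipartite representation has as few components as possible, and reverses arcs which lie on closed antidirected trails. Deleting the edges which can never be reversed leaves the extremal partition. No matroids, submodular functions or decompositions of the edge set are needed. The argument also characterizes the graphs which can be oriented without closed antidirected trails, and it leads to a polynomial time algorithm.

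\medskip
\noindent{\bf Keywords:} antistrong orientation, antidirected trail, bipartite representation, double cover, detachment
\end{abstract}

\section{Introduction}

Our terminology follows~\cite{BG}. Graphs and digraphs are finite and loopless and have at least one vertex; parallel edges are allowed. A trail in a digraph is {\bf antidirected} if it traverses its arcs alternately forwards and backwards, and it is {\bf forward} if its first and last arcs are traversed forwards. A digraph on three or more vertices is {\bf antistrong} if there is a forward antidirected $(x,y)$-trail whenever $x\neq y$. A closed antidirected trail of positive even length is called a {\bf CAT}.

Antistrong digraphs were introduced by Bang-Jensen, Bessy, Jackson and Kriesell~\cite{BBJK}. Their main theorem says that a graph has an antistrong orientation exactly when, for every partition of its vertex set, the number of edges between parts is at least the number of parts, plus the number of bipartite parts, minus one. Their proof has three stages. First, using results of Edmonds, of Zaslavsky, and of Katoh and Tanigawa, they split a suitably sparse graph into a forest and an odd pseudoforest. (An appendix gives a longer, graph theoretical proof of this step from a theorem of Whiteley.) Next, they orient such a pair by an explicit rule and exclude CATs by induction. Finally, they uncross a matroid rank formula to obtain a vertex partition. Ai, Gutin, Lei and Shi~\cite{AGLS} have since answered two complexity questions from~\cite{BBJK}, but we know of no later proof of the orientation theorem.

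Our purpose is to replace all three stages by one short exchange argument on the orientations themselves. From~\cite{BBJK} we keep only the idea of working with the bipartite representation. The device of considering everything reachable from an optimal configuration by single exchanges is borrowed from the proof of the tree-packing theorem in~\cite[Section~2.4]{Diestel}, which is attributed to Mader in~\cite{Kaiser}.

Section~\ref{prelim} records two simple facts about bipartite representations. Section~\ref{orient} proves the theorem, together with the characterization of graphs with a CAT-free orientation. These two sections are all that the proof requires. Section~\ref{algo} gives the algorithm, Section~\ref{detach} translates the results to detachments, and Section~\ref{remarks} explains the relation to matroids.

\section{Bipartite representations and double covers}\label{prelim}

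We write $c(H)$ for the number of components of a graph $H$. Two graphs are said to have the same components if their components have the same vertex sets.

Let $V'=\{v':v\in V\}$ and $V''=\{v'':v\in V\}$ be disjoint copies of a set $V$. The {\bf bipartite representation} $B(D)$ of a digraph $D$ on $V$ has vertex set $V'\cup V''$ and an edge $u'v''$ for each arc $uv$. The following observations are from~\cite[Sections~3 and~5]{BBJK}; we include their proof.

\begin{proposition}\label{rep}
A digraph $D$ is antistrong if and only if $B(D)$ is connected. It is CAT-free if and only if $B(D)$ is a forest.
\end{proposition}

\pf A step from $V'$ to $V''$ in $B(D)$ traverses an arc forwards, and a step from $V''$ to $V'$ traverses one backwards. So CATs correspond to nontrivial closed trails of $B(D)$, which gives the second statement, and forward antidirected $(x,y)$-trails correspond to $(x',y'')$-trails. The pairs $x'y''$ with $x\ne y$ form a graph on $V'\cup V''$ which is connected if and only if $|V|\geq 3$. This gives the first statement for $|V|\geq3$, and shows that both of its conditions fail for $|V|\leq 2$.
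\qed

The {\bf double cover} $K(G)$ of a graph $G=(V,E)$ has vertex set $V'\cup V''$ and the two edges $u'v''$ and $v'u''$ for each edge $uv$ of $G$. To orient $G$ is to choose one edge from each such pair, and the chosen edges form $B(D)$. Given an orientation $D$ and $f\in E$, we use the name $f$ also for the chosen edge, and write $\bar f$ for the other one. Thus reversing $f$ turns $B(D)$ into $B(D)-f+\bar f$. The next fact is standard.

\begin{lemma}\label{cover}
A component of $G$ gives rise to two components of $K(G)$ if it is bipartite, and to one otherwise.
\end{lemma}

\pf We may assume that $G$ is connected. Fix a vertex $r$. By lifting walks of $G$, we can join every vertex of $K(G)$ to $r'$ or to $r''$. These two vertices are joined to each other if and only if $G$ has an odd closed walk through $r$, that is, if and only if $G$ is not bipartite.
\qed

\section{Antistrong and CAT-free orientations}\label{orient}

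For a partition $\Q$ of the vertex set of $G$, let $e(\Q)$ be the number of edges joining different parts, and let $b(\Q)$ be the number of parts $X$ such that $G[X]$ is bipartite. A single vertex counts as bipartite. We shall prove the following results, which are Theorem~6.8 and Theorems~6.2 and~6.3 of~\cite{BBJK}.

\begin{theorem}\label{main}
A graph $G=(V,E)$ can be oriented as an antistrong digraph if and only if every partition $\Q$ of $V$ satisfies
\begin{equation}\label{cond}
e(\Q)\geq |\Q|-1+b(\Q).
\end{equation}
\end{theorem}

\begin{theorem}\label{catfree}
A graph $G=(V,E)$ has a CAT-free orientation if and only if every nonempty subgraph $H$ satisfies
\begin{equation}\label{sparse}
|E(H)|\leq
\begin{cases}
2|V(H)|-2&\text{if $H$ is bipartite,}\\
2|V(H)|-1&\text{otherwise.}
\end{cases}
\end{equation}
When $|E|=2|V|-1$, the same condition characterizes the existence of an antistrong orientation.
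\end{theorem}

Both are special cases of one formula.

\begin{theorem}\label{minmax}
For every graph $G=(V,E)$,
\[
\min_D\, c(B(D))=\max_\Q\,\bigl(|\Q|+b(\Q)-e(\Q)\bigr),
\]
where $D$ ranges over the orientations of $G$ and $\Q$ over the partitions of $V$.
\end{theorem}

By Proposition~\ref{rep}, Theorem~\ref{main} says precisely that the minimum is $1$ if and only if the maximum is at most $1$. So it follows from Theorem~\ref{minmax}. We return to Theorem~\ref{catfree} at the end of the section.

\medskip

We begin with the inequality $\min\geq\max$. Take any $D$ and $\Q$, and delete from $B(D)$ the $e(\Q)$ edges which come from edges between parts. What remains is a spanning subgraph of the disjoint union of the graphs $K(G[X])$, $X\in\Q$. By Lemma~\ref{cover} it has at least $|\Q|+b(\Q)$ components. Restoring an edge lowers this number by at most one, so $c(B(D))\geq|\Q|+b(\Q)-e(\Q)$.

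For the other inequality, we first say how the partition will be recognized.

\begin{lemma}\label{cert}
Let $D$ be an orientation of $G$, and let $S\subseteq E$ be a set of bridges of $B(D)$. Suppose that, for every edge $uv\in E\setminus S$, neither $u'v''$ nor $v'u''$ joins two components of $B(D)-S$. Then the partition $\Q$ of $V$ into the components of $G-S$ satisfies $c(B(D))\leq|\Q|+b(\Q)-e(\Q)$.
\end{lemma}

\pf Let $G-S$ have $\beta$ bipartite components. By hypothesis, $B(D)-S$ has the same components as $K(G-S)$, and there are $|\Q|+\beta$ of these by Lemma~\ref{cover}. Since $S$ consists of bridges, $c(B(D))=|\Q|+\beta-|S|$. Now $S$ contains the $e(\Q)$ edges between parts, and also an edge inside each of the $\beta-b(\Q)$ parts which are bipartite in $G-S$ but not in $G$. Hence $|S|\geq e(\Q)+\beta-b(\Q)$.
\qed

\noindent{\bf Proof of Theorem~\ref{minmax} ($\min\leq\max$):}
Call an orientation {\bf optimal} if it attains the minimum. A {\bf flip} is the reversal of an edge which lies on a cycle of the current bipartite representation.

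Suppose that flipping $f$ takes an optimal orientation $D_1$ to $D_2$. Deleting $f$ from $B(D_1)$ does not change the components, and by optimality $\bar f$ cannot join two of them. Therefore
\begin{equation}\label{flip}
\text{$D_2$ is optimal, and $\bar f$ lies on a cycle of $B(D_2)$.}
\end{equation}

Fix an optimal orientation $D$. Let $\D$ consist of $D$ and all orientations reachable from it by sequences of flips; by~(\ref{flip}), they are all optimal. Let $S$ be the set of edges which are bridges in the bipartite representation of every member of $\D$.

Consider a flip of $f$ which takes $D_1\in\D$ to $D_2$. Both $f$ in $B(D_1)$ and $\bar f$ in $B(D_2)$ lie on cycles, and these cycles avoid $S$. So $B(D_1)-S$ and $B(D_2)-S$ have the same components, namely those of their common subgraph $B(D_1)-S-f$, and neither $f$ nor $\bar f$ joins two of them. By induction along a sequence of flips, these are the components of $B(D)-S$.

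Every edge $uv\in E\setminus S$ can be flipped in some member of $\D$. Hence neither $u'v''$ nor $v'u''$ joins two components of $B(D)-S$, and Lemma~\ref{cert} provides the required partition.
\qed

This completes the proof of Theorem~\ref{main}.

\medskip

\noindent{\bf Proof of Theorem~\ref{catfree}:}
Recall that a graph with $p$ vertices and $q$ edges has at least $p-q$ components, with equality exactly for forests.

If $G$ has a CAT-free orientation, then its restriction to a subgraph $H$ is represented by a spanning forest of $K(H)$ with $2|V(H)|-|E(H)|$ components. This number is at least $1$, and by Lemma~\ref{cover} it is at least $2$ when $H$ is bipartite. So~(\ref{sparse}) holds.

Conversely, for any partition $\Q$, summing~(\ref{sparse}) over the graphs $G[X]$, $X\in\Q$, gives $|E|-e(\Q)\leq 2|V|-|\Q|-b(\Q)$. By Theorem~\ref{minmax}, some orientation $D$ has $c(B(D))\leq 2|V|-|E|$. Then $B(D)$ is a forest, so $D$ is CAT-free.

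Finally, when $|E|=2|V|-1$, the graph $B(D)$ is a forest if and only if it is connected.
\qed

\section{Finding the orientation}\label{algo}

The family $\D$ may be exponentially large. To recover the algorithmic result of~\cite{BBJK}, we select the flips by a shortest path search, in the manner of Edmonds' matroid partition algorithm~\cite{E65}.

\begin{theorem}\label{poly}
Given a graph $G$, one can find in polynomial time an orientation $D$ and a partition $\Q$ which attain the two sides of Theorem~\ref{minmax}. In particular, either $D$ is antistrong or $\Q$ violates~(\ref{cond}).
\end{theorem}

\pf Start with any orientation $D$. A {\bf chain} is a sequence $f_1,\dots,f_k$ of edges, $k\geq1$, such that $f_1$ lies on a cycle of $B(D)$, and $f_i$ lies on a cycle of $B(D)+\bar f_{i-1}$ for $2\leq i\leq k$. It is {\bf augmenting} if $\bar f_k$ joins two components of $B(D)$. Breadth first search on $E$ finds, in polynomial time, all edges which occur in chains, and a shortest augmenting chain if there is one.

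Suppose that there is no augmenting chain, and let $S$ be the set of edges which occur in no chain. They are bridges of $B(D)$. Any $f\notin S$ is the last edge of some chain, so the ends of $\bar f$ are joined by a path in $B(D)$. Each edge of this path extends the chain, so the path avoids $S$. Thus Lemma~\ref{cert} gives the desired partition, and we stop.

Otherwise, let $f_1,\dots,f_k$ be a shortest augmenting chain, and flip $f_1$ to obtain $D_1$. If $k=1$, then $c(B(D_1))<c(B(D))$. Suppose that $k\geq2$. As the chain is shortest, $B(D_1)$ has the same components as $B(D)$, and $f_2,\dots,f_k$ are bridges of $B(D)$; in particular, they differ from $f_1$.

We claim that $f_2,\dots,f_k$ is an augmenting chain for $D_1$. For $i\geq 2$, take a cycle through $f_i$ in $B(D)+\bar f_{i-1}$. If it uses $f_1$, form its symmetric difference with a cycle of $B(D)$ through $f_1$. The latter avoids the bridge $f_i$, so the result contains $f_i$, avoids $f_1$, and has all degrees even. In either case, $f_i$ lies on a cycle of $B(D)-f_1+\bar f_{i-1}$. This graph is $B(D_1)$ for $i=2$, and is a subgraph of $B(D_1)+\bar f_{i-1}$ for $i>2$. Since $\bar f_k$ still joins two components, the claim follows.

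We now repeat with $D_1$ in place of $D$. Each flip either lowers $c(B(D))$, or preserves it and decreases the length of a shortest augmenting chain. That length is at most $|E|$, so we stop after at most $2|V||E|$ flips.
\qed

\section{A consequence for detachments}\label{detach}

A {\bf good 2-detachment} of $G$, in the sense of~\cite{BBJK}, is a connected graph on $V'\cup V''$ obtained by replacing each edge $uv$ of $G$ with one of $u'v''$ and $v'u''$. These are exactly the connected graphs $B(D)$ with $D$ an orientation of $G$. So we also recover~\cite[Theorem~7.2]{BBJK}.

\begin{corollary}
A graph has a good 2-detachment if and only if all partitions of its vertex set satisfy~(\ref{cond}). A good 2-detachment or a violating partition can be found in polynomial time.
\end{corollary}

\section{Concluding remarks}\label{remarks}

Although the proof uses no matroids, they explain why it works. Theorem~\ref{minmax} determines the size of a largest forest of $K(G)$ which contains at most one edge of each pair $\{f,\bar f\}$. This is a problem of the kind solved by Rado's theorem on independent transversals~\cite{Rado} and by Edmonds' matroid intersection theorem~\cite{E70}. Nash-Williams~\cite{NW} treated connected detachments without the bipartiteness requirement by a reduction of this kind. What is new here is the direct proof: it is enough to work in the double cover, where each exchange is the reversal of a single arc.

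The decomposition into a forest and an odd pseudoforest~\cite[Lemma~6.6]{BBJK} is neither used nor reproved above. Our method also does not address the problem from~\cite{BBJK} of finding an orientation which is both strong and antistrong, since a flip need not preserve strong connectivity.

\end{document}
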